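\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qlb}{\overline{\Q}_\ell}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PSL}{PSL}
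\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}

\title{Curves whose automorphisms act irreducibly on cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, the automorphism group of a curve never acts absolutely irreducibly on its first cohomology. In characteristic $p$ it can, as the classical examples of Serre and of Tate and Thompson show. We classify the curves with this property, in every characteristic and every genus $g\ge2$. They are the curves $y^q-y=\sum_i c_ix^{q^i+1}$, where $q$ is a power of $p$ and, if $p$ is odd, the indices that occur all have the same parity. In particular, the possible genera are the integers $q^n(q-1)/2$, and the stabiliser of a single point already acts irreducibly.

As an application, we determine the supersingular curves for which the Mordell--Weil lattice of a constant supersingular elliptic curve spans an irreducible real representation of the automorphism group.
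\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Which curves have so many automorphisms that their first cohomology is an irreducible representation? More precisely, let $C$ be a curve of genus $g\ge2$ over an algebraically closed field $k$, and let $\ell$ be a prime invertible in $k$. We ask when the finite group $\Aut(C)$ acts irreducibly on $V=H^1(C,\Qlb)$. Equivalently, we ask when the $\ell$-adic Tate module of the Jacobian is an absolutely irreducible representation of $\Aut(C)$.

Over the complex numbers this never happens, because the holomorphic differentials span a subrepresentation. In characteristic $p$, examples have been known for sixty years. Serre used the curve $y^p-y=x^2$ in his study of the rationality of Artin representations \cite{SerreArtin}, and Tate and Thompson observed that $\PGU_3(q)$ acts irreducibly on the cohomology of the Hermitian curve \cite{Tate}. Further examples are found among the curves of van der Geer and van der Vlugt \cite{GV}, which carry actions of Heisenberg groups. Irreducibility is the extreme case of the multiplicity-one condition studied by Katz \cite{Katz}, and it underlies Gross's construction of globally irreducible lattices from curves \cite{Gross}. To our knowledge, the curves with this property have not previously been determined.

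\subsection{The classification}
Our main result shows that all the examples belong to one family.

\begin{theorem}[=Theorems~\ref{thm:fixed} and~\ref{thm:moving}]\label{thm:main}
Let $C/k$ be a curve of genus $g\ge2$. Then $\Aut(C)$ acts irreducibly on $H^1(C,\Qlb)$ if and only if $k$ has characteristic $p>0$ and $C$ has an affine equation
\begin{equation}\label{eq:family}
y^q-y=\sum_{i=0}^{n}c_ix^{q^i+1},\qquad c_i\in k,\quad c_n\ne0,
\end{equation}
where $q$ is a power of $p$ and one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $p=2$ and $n\ge1$;
\item[\textup{(b)}] $p$ is odd and $c_i=0$ whenever $i\not\equiv n\pmod2$.
\end{itemize}
\end{theorem}

For $n=0$ we recover the hyperelliptic curves $y^q-y=x^2$, and for $n=1$ and $c_0=0$ the Hermitian curves. The Suzuki and Ree curves do not appear, although their automorphism groups are very large. The theorem determines the genera that occur, and shows that irreducibility always survives reduction modulo $\ell$.

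\begin{corollary}[=Corollary~\ref{cor:torsion}]
Suppose that $k$ has characteristic $p>0$. There is a curve over $k$ of genus $g\ge2$ whose automorphism group acts irreducibly on $H^1$ if and only if $2g=q^n(q-1)$ for a power $q$ of $p$ and an integer $n\ge0$. For every such curve and every prime $\ell\ne p$, the $\ell$-torsion of the Jacobian is an absolutely irreducible representation of the automorphism group.
\end{corollary}

\subsection{Mordell--Weil lattices}
Suppose that the Jacobian $J$ of $C$ is isogenous to a power of a supersingular elliptic curve $E$. The Mordell--Weil lattice $E(k(C))/E(k)=\Hom(J,E)$ then has rank $4g$, and $\Aut(C)$ acts on it by isometries. Lattices of this kind were studied by Gross \cite{Gross}, Elkies \cite{Elkies} and Dummigan \cite{Dummigan}. The first requirement in Gross's notion of global irreducibility is that the lattice span an irreducible real representation. We find all the curves for which it is met.

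\begin{corollary}[=Corollary~\ref{cor:lattices}]
Let $C$ be a supersingular curve of genus $g\ge2$. Then $\Aut(C)$ acts irreducibly on $\Hom(J,E)\otimes\R$ if and only if $C$ is one of the curves in Theorem~\ref{thm:main}.
\end{corollary}

\subsection{Large automorphism groups}
Irreducibility implies that $|\Aut(C)|>4g^2$. This is well below the range $|\Aut(C)|\ge8g^3$ of Henn's classification \cite{Henn}, and also below the recent bound $500g^2$ for curves of positive $p$-rank in odd characteristic \cite{Tafazolian}. The classifications of Lehr and Matignon \cite{LM} and of Giulietti and Korchm\'aros \cite{GK} assume that a wild inertia group is large compared with $g$, which in our situation is not known in advance. The main step of our proof is the following reduction.

\begin{theorem}[=Theorem~\ref{thm:moving}]
If $\Aut(C)$ acts irreducibly on $H^1(C,\Qlb)$, then so does the stabiliser of some point of $C$.
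\end{theorem}

The analogous question for $H^0(C,\Omega^1_C)$ was studied by Hortsch \cite{Hortsch} and by Gunby, Smith and Yuan \cite{GSY}, who classified the superspecial examples of genus greater than $82$. Theorem~\ref{thm:main} needs no lower bound on the genus beyond $g\ge2$.

\subsection{Methods and organisation of the paper}
For a non-trivial automorphism $s$ of a curve $X$ and a point $z$ fixed by $s$, put $i_z(s)=v_z(s^*\pi-\pi)$, where $\pi$ is a uniformiser at $z$. Two classical facts connect these numbers with cohomology; see \cite[Ch.~VI, \S4]{SerreLF}.
\begin{enumerate}[label=\textup{(Fact~\arabic*)},ref=\arabic*,leftmargin=*,labelindent=\parindent]
\item\label{fact:trace} The trace of $s$ on $H^1(X,\Qlb)$ is $2-\sum_z i_z(s)$.
\item\label{fact:quotient} If $H\subseteq\Aut(X)$ is finite, then $H^1(X,\Qlb)^H=H^1(X/H,\Qlb)$.
\end{enumerate}
In particular, the character of $V$ is integer-valued. Since $g\ge2$, the action on $V$ is faithful.

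\begin{example}
Let $q>3$ be a power of an odd prime $p$, and let $C$ be the curve $y^q-y=x^2$. The group $Z=\F_q$ acts by translation on $y$. Each of its $q-1$ non-trivial characters occurs once in $V$, and the trivial character does not occur. If $\gamma$ generates $\F_q^\times$ and $\zeta^2=\gamma$, then $(x,y)\mapsto(\zeta x,\gamma y)$ permutes these characters transitively. Hence $V$ is irreducible under the stabiliser of the point at infinity, even though $\Aut(C)$ moves that point.
\end{example}

In \S\ref{sec:ramification}, we show that irreducibility forces $C$ to have $p$-rank zero. We then rewrite the orthogonality relation for the character of $V$ as a decomposition of $1$ into four non-negative terms (Proposition~\ref{prop:identity}). This identity bounds the wild and the tame ramification simultaneously.

In \S\ref{sec:fixed}, we treat groups that fix a point, using Clifford theory and Artin--Schreier theory. In \S\ref{sec:moving}, we reduce to this case. If a Sylow $p$-subgroup is cyclic or generalised quaternion, the identity leaves very few numerical possibilities. Otherwise we appeal to the classification of groups with a strongly $p$-embedded subgroup, following an approach to curves of $p$-rank zero used by Guralnick, Malmskog and Pries \cite{GMP}. This is the only step that depends on the classification of finite simple groups. The two corollaries are proved in \S\ref{sec:applications}.

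\subsection{Notation}
Curves are smooth, projective and connected, and an affine equation stands for its smooth projective model. A power $q$ of $p$ always satisfies $q>1$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}ll@{}}
\hline
Notation & Meaning\\
\hline
$k,\ p$ & An algebraically closed field and its characteristic\\
$C,\ g,\ J$ & A curve over $k$, its genus $g\ge2$ and its Jacobian\\
$G$ & The group $\Aut(C)$\\
$V,\ \chi$ & The representation $H^1(C,\Qlb)$ of $G$ and its character\\
$g(X)$ & The genus of a curve $X$\\
$H^\#$ & The set of non-identity elements of a group $H$\\
$N_G(H),\ C_G(H)$ & The normaliser and centraliser of $H$ in $G$\\
$O_{p'}(G)$ & The largest normal subgroup of $G$ of order prime to $p$\\
\hline
\end{tabular}
\end{center}

\section{Ramification and the character of cohomology}\label{sec:ramification}

We begin with an inequality for tame cyclic actions. We then describe the ramification of $C\to C/G$ when $V$ is irreducible, and prove the identity on which \S\ref{sec:moving} rests.

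\subsection{Tame cyclic actions}
Let $K$ be a cyclic group of order prime to $p$ acting faithfully on a curve $X$. By Facts~\ref{fact:trace} and~\ref{fact:quotient}, we may define
\begin{equation}\label{eq:delta}
\delta(X,K)=\frac{2g(X)}{|K|}-2g(X/K)=\frac1{|K|}\sum_{s\in K^\#}\bigl(|X^s|-2\bigr),
\end{equation}
where $X^s$ is the set of fixed points of $s$.

\begin{lemma}\label{lem:delta}
If $K$ fixes a point of $X$, then $\delta(X,K)\ge0$. If moreover $K\ne1$ and $\delta(X,K)=0$, then $K$ fixes exactly two points and acts freely on their complement.
\end{lemma}

\begin{proof}
We may assume that $e=|K|>1$. Let $e_1,\dots,e_r$ be the ramification indices over the branch points other than the image of the given fixed point. The Riemann--Hurwitz formula gives
\begin{equation*}
\delta(X,K)=\sum_{j=1}^r\Bigl(1-\frac1{e_j}\Bigr)-\Bigl(1-\frac1e\Bigr).
\end{equation*}
This is positive if $r\ge2$. The cover is obtained by extracting an $e$th root of a function, whose divisor has degree zero. Hence $r\ge1$, and $e_1=e$ if $r=1$.
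\end{proof}

\subsection{The wild orbit}
For the rest of this section, we assume that $V$ is an irreducible representation of $G$.

\begin{lemma}\label{lem:prank}
The following hold.
\begin{itemize}
\item[\textup{(i)}] We have $p>0$, and $C$ has $p$-rank zero.
\item[\textup{(ii)}] Some $s\in G^\#$ of $p$-power order satisfies $\chi(s)\ne0$.
\item[\textup{(iii)}] Every non-trivial $p$-subgroup of $G$ fixes exactly one point and acts freely on its complement.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the image of $\Z[G]$ in $\End(J)$. The ring $\End(J)\otimes\Qlb$ acts faithfully on the Tate module tensored with $\Qlb$, so Burnside's theorem shows that $\Lambda\otimes\Q$ is a central simple algebra of degree $2g$. Over a field of characteristic zero, a non-zero module for this algebra has dimension at least $2g$. If $p=0$, the module $\Lie J$ of dimension $g$ gives a contradiction. If $p>0$, the rational $p$-adic Tate module of $J$ has dimension at most $g$, so it is zero. This proves (i).

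If (ii) fails, then the order of a Sylow $p$-subgroup divides $\chi(1)$. By \cite[\S16.4, Prop.~46]{SerreRep}, we then have $\Lambda\otimes\mathcal O\cong M_{2g}(\mathcal O)$ for the ring of integers $\mathcal O$ of a sufficiently large finite extension of $\Q_p$. Thus $\Lambda\otimes k\cong M_{2g}(k)$, which cannot act on $\Lie J$.

For (iii), let $H$ be a non-trivial $p$-subgroup, and let $l_1,\dots,l_r$ be the lengths of its non-free orbits. Both $C$ and $C/H$ have $p$-rank zero, so the Deuring--Shafarevich formula \cite{Subrao} reads $\sum_j(|H|-l_j)=|H|-1$. Since $l_j\le|H|/2$, we get $r=1$ and $l_1=1$.
\end{proof}

\begin{notation}\label{not:wild}
Let $P$ be a Sylow $p$-subgroup of $G$. It is non-trivial by Lemma~\ref{lem:prank}(ii), and we write $\infty$ for its fixed point. The stabiliser of $\infty$ is
\begin{equation*}
I=N_G(P)=P\rtimes M,
\end{equation*}
where $M$ is cyclic of order $m$ prime to $p$. It contains the normaliser of every non-trivial subgroup of $P$. Let $\Omega$ be the $G$-orbit of $\infty$, and put $N=|\Omega|$. Every point outside $\Omega$ has a cyclic stabiliser of order prime to $p$. The group $M$ acts faithfully on $Y=C/P$ and fixes the image of $\infty$. Finally, put
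\begin{equation*}
h(s)=i_\infty(s)-1\quad(s\in P^\#),\qquad w=\sum_{s\in P^\#}h(s).
\end{equation*}
Then $h(s)\ge1$ and $\chi(s)=1-h(s)$. By Lemma~\ref{lem:prank}(ii), some $h(s)$ is at least $2$.
\end{notation}

\begin{lemma}\label{lem:hurwitz}
The following hold.
\begin{itemize}
\item[\textup{(i)}] We have $2g=2|P|g(Y)+w-|P|+1$.
\item[\textup{(ii)}] If $g(Y)>0$, then $2|P|<2g\le N$.
\item[\textup{(iii)}] There is at most one non-free $G$-orbit other than $\Omega$. Let $K$ be the stabiliser of one of its points, with $K=1$ if there is no such orbit, and put $e=|K|$. Then
\begin{equation}\label{eq:beta}
\frac{2g-2}{N}=w-1-\frac{|I|}{e}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the Riemann--Hurwitz formula for $C\to Y$, and it gives the first inequality in (ii). If $g(Y)>0$, then $V^P$ contains a one-dimensional character $\theta$ of $I$. By Frobenius reciprocity, $V$ is a constituent of $\Ind_I^G\theta$, which has dimension $N$. This proves (ii).

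Since $V^G=0$, the curve $C/G$ has genus zero. Let $e_1,\dots,e_r$ be the orders of the stabilisers in the non-free orbits other than $\Omega$. The different exponent at $\infty$ is $|I|-1+w$, so
\begin{equation*}
\frac{2g-2}{N}=w-1+|I|\Bigl(\sum_{j=1}^r\Bigl(1-\frac1{e_j}\Bigr)-1\Bigr).
\end{equation*}
The left side is less than $w-1$. Indeed, this follows from (i) if $g(Y)=0$, and from (ii) and $w\ge2$ otherwise. Hence $r\le1$, and (iii) follows.
\end{proof}

\subsection{The orthogonality relation}
We keep the notation $K$ and $e$ of Lemma~\ref{lem:hurwitz}.

\begin{proposition}\label{prop:identity}
We have
\begin{equation}\label{eq:identity}
1=\frac{4g(g-1)}{|G|}+\frac1{|I|}\sum_{s\in P^\#}\bigl(h(s)^2-1\bigr)+\delta(Y,M)+\delta(C,K).
\end{equation}
The first two terms are positive and the last two are non-negative. In particular, each term is less than~$1$.
\end{proposition}

\begin{proof}
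Since $\chi$ is irreducible, real and non-trivial, we have $\sum_{s\in G}\chi(s)(\chi(s)-2)=|G|$. The identity element contributes $4g(g-1)$. For $s\ne1$, we substitute $\chi(s)-2=-\sum_zi_z(s)$ and collect the points $z$ into orbits. This gives
\begin{equation*}
1=\frac{4g(g-1)}{|G|}-\frac1{|I|}\sum_{s\in I^\#}i_\infty(s)\chi(s)-\frac1{|K|}\sum_{s\in K^\#}\chi(s).
\end{equation*}
The last term, with its sign, is $\delta(C,K)$. For $s\in P^\#$, we have $-i_\infty(s)\chi(s)=h(s)^2-1$. For $s\in I\setminus P$, we have $i_\infty(s)=1$, and Fact~\ref{fact:quotient} gives
\begin{equation*}
-\frac1{|I|}\sum_{s\in I\setminus P}\chi(s)=\frac{\dim V^P}{m}-\dim V^I=\delta(Y,M).
\end{equation*}
The assertions about signs follow from Notation~\ref{not:wild} and Lemma~\ref{lem:delta}.
\end{proof}

\begin{example}
For the Hermitian curve, $G=\PGU_3(q)$, $m=q^2-1$ and $e=q^2-q+1$. The four terms of \eqref{eq:identity} are
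\begin{equation*}
\frac{q-2}{q^2(q^3+1)},\qquad\frac{q+2}{q^2(q+1)},\qquad0,\qquad\frac{q^2-q}{q^2-q+1}.
\end{equation*}
\end{example}

\section{Groups that fix a point}\label{sec:fixed}

In this section $p>0$. We prove Theorem~\ref{thm:main} with $\Aut(C)$ replaced by the stabiliser of a point.

\begin{theorem}\label{thm:fixed}
The stabiliser of some point of $C$ acts irreducibly on $V$ if and only if $C$ has an equation \eqref{eq:family} satisfying \textup{(a)} or \textup{(b)}.
\end{theorem}

\begin{proof}
The two implications are Propositions~\ref{prop:construction} and~\ref{prop:equation} below.
\end{proof}

\subsection{Artin--Schreier covers and translations}
Call two polynomials in $k[x]$ \emph{equivalent} if their difference has the form $B^p-B$ with $B\in k[x]$. Every polynomial is equivalent to a unique \emph{reduced} one, in which no exponent is divisible by $p$.

Let $X\to\PP^1$ be a Galois cover, unramified over the affine $x$-line, whose group $Z\ne1$ is an elementary abelian $p$-group. It is totally ramified at infinity. Artin--Schreier theory identifies the character group of $Z$ with an $\F_p$-space $W$ of reduced polynomials. If $\psi\ne1$ corresponds to $f\in W$, then $X/\ker\psi$ is the curve $y^p-y=f(x)$, and the $\psi$-eigenspace $V_\psi$ of $H^1(X,\Qlb)$ has dimension $\deg f-1$.

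By a \emph{group of translations} of this cover, we mean a finite group $Q\subseteq\Aut(X)$ containing $Z$ in its centre, such that $A=Q/Z$ acts on $\PP^1$ by maps $x\mapsto x+a$. We regard $A$ as a subgroup of $k$.

\begin{lemma}\label{lem:heisenberg}
Let $Q$ be a group of translations. The character of $Q$ on $V_\psi$ vanishes outside $Z$. Consequently, $\dim\End_Q(V_\psi)=(\dim V_\psi)^2/|A|$.
\end{lemma}

\begin{proof}
An element $s\in Q\setminus Z$ fixes only the point at infinity. Its image $\bar s$ in $A$ satisfies $i_\infty(\bar s)=2$, and $i_\infty(\bar s)$ is the average of $i_\infty(sz)$ over $z\in Z$ by \cite[Ch.~IV, Prop.~3]{SerreLF}. Each $sz$ has $p$-power order, so $i_\infty(sz)\ge2$. Hence $i_\infty(sz)=2$ for every $z$, and $sz$ has trace zero on $H^1(X,\Qlb)$. Applying the projector onto $V_\psi$ shows that $s$ has trace zero on $V_\psi$. The last assertion follows by computing the norm of the character.
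\end{proof}

The next lemma is contained in the work of Lehr and Matignon \cite{LM}. We include a short proof.

\begin{lemma}\label{lem:quadratic}
Let $f$ be reduced of degree $d\ge2$. Suppose that the cover $X:y^p-y=f(x)$ has a group of translations $Q$ with $|A|=(d-1)^2$. Then $f$ is a linear combination of $x$ and monomials $x^{p^i+1}$ with $i\ge0$.
\end{lemma}

\begin{proof}
We argue by induction on $|A|$, which is an even power of $p$. If $|A|=1$, then $d=2$, and if $|A|=4$, then $p=2$ and $d=3$. In both cases there is nothing to prove.

The map $A\to Z\cong\F_p$ induced by $s\mapsto s^p$ is linear if $p$ is odd, and is a quadratic form if $p=2$. In the remaining cases it therefore has a non-trivial zero. Choose $s\in Q\setminus Z$ of order $p$, acting by $x\mapsto x+a$. Then $X'=X/\langle s\rangle$ is a $Z$-cover of the line with coordinate $x'=x^p-a^{p-1}x$, and $X$ is its pullback to the $x$-line. Thus $X'$ has an equation $y^p-y=f_1(x')$, with $f_1$ reduced and $f$ equivalent to $f_1(x^p-a^{p-1}x)$.

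By Lemma~\ref{lem:heisenberg}, we have $\deg f_1-1=\dim V_\psi^{\langle s\rangle}=(d-1)/p$. The centraliser of $s$ has index at most $p$ in $Q$, so $Q'=C_Q(s)/\langle s\rangle$ is a group of translations of $X'$ with
\begin{equation*}
|Q'/Z|\ge|A|/p^2=(\deg f_1-1)^2.
\end{equation*}
Equality holds by Lemma~\ref{lem:heisenberg}, and so $f_1$ has the required form by induction. It follows that $f_1(x^p-a^{p-1}x)$ is a combination of monomials $x^{p^i}$ and $x^{p^i+p^j}$. Reducing these monomials proves the lemma.
\end{proof}

\subsection{Construction of the action}
We now show that every curve in Theorem~\ref{thm:main} has the required property. The $p$-group in the proof is the Heisenberg group of \cite{GV}, taken over $\F_q$.

\begin{proposition}\label{prop:construction}
Let $C$ be given by an equation \eqref{eq:family} satisfying \textup{(a)} or \textup{(b)}. Then $2g=q^n(q-1)$. There are a $p$-group $Q$ and an automorphism $\tau$ normalising it, both fixing the point at infinity, such that $V|_Q$ is a sum of $q-1$ pairwise non-isomorphic irreducible representations permuted transitively by $\tau$. In particular, $\langle Q,\tau\rangle$ acts irreducibly on $V$.
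\end{proposition}

\begin{proof}
Write $F$ for the right side of \eqref{eq:family}. The group $Z=\F_q$ acts by translation on $y$, and its characters correspond to the classes of the polynomials $\lambda F$ with $\lambda\in\F_q$. For $\lambda\ne0$, the degree $q^n+1$ is prime to $p$. Hence $\dim V_\psi=q^n$ for every $\psi\ne1$, which gives the genus.

The additive polynomial
\begin{equation*}
\sum_{i=0}^n\Bigl((c_ia^{q^i})^{q^n}+(c_ia)^{q^{n-i}}\Bigr)\in k[a]
\end{equation*}
is separable of degree $q^{2n}$. Let $A$ be its group of roots. Modulo polynomials of the form $B^q-B$, the difference $F(x+a)-F(x)$ equals $x\sum_i(c_ia^{q^i}+(c_ia)^{q^{-i}})$. For $a\in A$, we may therefore write $F(x+a)-F(x)=B^q-B$. The resulting automorphisms $(x,y)\mapsto(x+a,y+B(x))$ form a group of translations $Q$ with $Q/Z=A$. By Lemma~\ref{lem:heisenberg}, each $V_\psi$ with $\psi\ne1$ is irreducible under $Q$. These representations have distinct central characters.

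Let $\gamma$ generate $\F_q^\times$. If $p=2$, choose $\zeta\in\F_q$ with $\zeta^2=\gamma$. If $p$ is odd, choose $\zeta\in\F_{q^2}$ with $\zeta^2=\gamma$ when $n$ is even, and with $\zeta^{q+1}=\gamma$ when $n$ is odd. In every case $F(\zeta x)=\gamma F(x)$. The automorphism $\tau:(x,y)\mapsto(\zeta x,\gamma y)$ normalises $Q$ and permutes the non-trivial characters of $Z$ transitively.
\end{proof}

\subsection{Recovering the equation}

\begin{proposition}\label{prop:equation}
Suppose that a subgroup $H\subseteq G$ fixes a point and acts irreducibly on $V$. Then $C$ has an equation \eqref{eq:family} satisfying \textup{(a)} or \textup{(b)}.
\end{proposition}

\begin{proof}
Write $H=Q\rtimes\langle\tau\rangle$, where $Q$ is a $p$-group and $\tau$ has order prime to $p$. Since $\dim V>1$, we have $Q\ne1$. Let $Z$ be a minimal normal subgroup of $H$ contained in the centre of $Q$. It is a simple $\F_p[\tau]$-module, and we put $q=|Z|$.

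The subspace $V^Z$ is proper and $H$-stable, so it is zero and $C/Z\cong\PP^1$. Choose a coordinate $x$ such that the fixed point of $H$ lies over infinity and $\tau$ acts by $x\mapsto\zeta x$. By Lemma~\ref{lem:prank}(iii), the cover is unramified over the affine line, and $Q$ is a group of translations. Let $W$ and $A$ be as above. The polynomials of degree at most one form a proper $\tau$-stable subspace of the simple module $W$, so this subspace is zero. Thus $V_\psi\ne0$ for every $\psi\ne1$. Irreducibility now shows that $W\setminus\{0\}$ is a single orbit under $f(x)\mapsto f(\zeta x)$.

Fix $\psi\ne1$, with corresponding polynomial $f$. Since $H/Q$ is cyclic, Clifford theory shows that $V|_Q$ is multiplicity-free and that its constituents are conjugate under $\langle\tau\rangle$. By Lemma~\ref{lem:heisenberg}, the character of $V_\psi$ is proportional to that of $\Ind_Z^Q\psi$. Hence $V_\psi$ contains every irreducible representation of $Q$ lying over $\psi$. If there are $r$ of these, of common dimension $b$, then $rb^2=|A|$, so $r$ is a power of $p$. They also form one orbit under a subgroup of $\langle\tau\rangle$, so $r=1$. Therefore $|A|=(\deg f-1)^2$.

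Applying Lemma~\ref{lem:quadratic} to $C/\ker\psi$, we may write
\begin{equation*}
f=cx+\sum_{j\in\Sigma}b_jx^{p^j+1},\qquad b_j\ne0,
\end{equation*}
where $0\notin\Sigma$ if $p=2$. Put $u=\max\Sigma$. For $a\in A$, the polynomials $f(x+a)$ and $f(x)$ are equivalent. This says that $a$ is a root of
\begin{equation*}
L(a)=\sum_{j\in\Sigma}\Bigl((b_ja^{p^j})^{p^u}+(b_ja)^{p^{u-j}}\Bigr).
\end{equation*}
The polynomial $L$ is separable of degree $p^{2u}=|A|$, so $A$ is its full set of roots. As $\tau$ normalises $Q$, we have $\zeta A=A$, and hence $L(\zeta a)=\zeta L(a)$. Comparing coefficients gives
\begin{equation}\label{eq:zeta}
\zeta^{p^{u+j}}=\zeta^{p^{u-j}}=\zeta\qquad(j\in\Sigma).
\end{equation}
Put $\gamma=\zeta^{p^u+1}$. It follows from \eqref{eq:zeta} that $\zeta^{p^j+1}=\gamma$ and $\gamma^{p^j}=\gamma$ for every $j\in\Sigma$.

Taking the coefficient of $x^{p^u+1}$ and dividing by $b_u$ defines an injective additive map $W\to k$ with image $\{0\}\cup\langle\gamma\rangle$. This image is therefore the field $\F_q$, and $\gamma$ generates $\F_q^\times$. Since $\gamma^{p^j}=\gamma$, every $p^j$ with $j\in\Sigma$ has the form $q^i$ with $i\ge0$. Write $p^u=q^n$.

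Suppose that $c\ne0$. Taking the coefficient of $x$ shows that $\gamma^i\mapsto\zeta^i$ extends to a ring homomorphism $\F_q\to k$. Hence $\zeta\in\F_q$ and $\gamma=\zeta^2$. A generator of $\F_q^\times$ is a square only if $p=2$, and then $cx$ is equivalent to $c^2x^2$. Thus, whether or not $c=0$, the polynomial $f$ is equivalent to a polynomial $F=\sum_{i=0}^nc_ix^{q^i+1}$ satisfying $F(\zeta x)=\gamma F(x)$. The elements of $W$ are equivalent to the polynomials $\lambda F$ with $\lambda\in\F_q$. Hence $C$ is the curve $y^q-y=F(x)$.

If $p=2$, then $n\ge1$ because $0\notin\Sigma$. Suppose that $p$ is odd and that $c_i\ne0$ for some $i$ with $n-i$ odd. By \eqref{eq:zeta}, the degree of $\zeta$ over $\F_q$ divides both $n-i$ and $2n$. It is therefore odd and divides $n$. Thus $\gamma=\zeta^2$ is a square in an extension of $\F_q$ of odd degree, and hence in $\F_q$. This contradiction proves (b).
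\end{proof}

\section{Reduction to the stabiliser of a point}\label{sec:moving}

Throughout this section, $V$ is an irreducible representation of $G=\Aut(C)$. We use Notation~\ref{not:wild} and the notation of Lemma~\ref{lem:hurwitz}. Together with Lemma~\ref{lem:prank}(i) and Theorem~\ref{thm:fixed}, the following result completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:moving}
The stabiliser of some point of $C$ acts irreducibly on $V$.
\end{theorem}

\begin{proof}
There is nothing to prove if $N=1$, so assume that $N>1$. A $p$-group is cyclic, is generalised quaternion, or contains $(\Z/p\Z)^2$. By Propositions~\ref{prop:rank-one} and~\ref{prop:rank-two}, either $I$ acts irreducibly on $V$, or $p$ is odd and $C$ is a curve $y^q-y=x^2$. In the latter case, Proposition~\ref{prop:construction} applies.
\end{proof}

We will use the following observation in both of these propositions.

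\begin{lemma}\label{lem:central}
Let $O$ be a normal subgroup of $G$ of order prime to $p$ that fixes $\infty$. Then $O$ acts on $V$ through $\{\pm1\}$. In particular, $|O|\le2$.
\end{lemma}

\begin{proof}
Since $I/P$ is abelian, $[O,I]\subseteq O\cap P=1$. Thus $C_G(O)$ is a normal subgroup of $G$ containing $N_G(P)$, and it equals $G$ by the Frattini argument. By Schur's lemma, $O$ acts by scalars. These are rational because $\chi$ is rational.
\end{proof}

\subsection{Cyclic and generalised quaternion Sylow subgroups}
Proposition~\ref{prop:identity} gives
\begin{equation}\label{eq:wild-bound}
\sum_{s\in P^\#}\bigl(h(s)^2-1\bigr)<|P|m.
\end{equation}
We combine this with three facts about automorphisms of $k[[\pi]]$. Put $h_0=\min_{s\in P^\#}h(s)$.
\begin{itemize}
\item[(R1)] If $s$ has order $p$, then $p\nmid h(s)$.
\item[(R2)] If $s$ has order $p^a$ with $a\ge2$, then $h(s^{p^{a-1}})\ge\bigl(p^{2a-3}(p-1)+1\bigr)h(s)$.
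\item[(R3)] Let $\overline P$ be the quotient of $P$ by the subgroup consisting of $1$ and the elements with $h(s)>h_0$. It is elementary abelian. If the image of $M$ in $\Aut(\overline P)$ has order $m'$, then $m\mid m'h_0$. Elements of $M$ of order dividing $h_0$ act trivially on $\overline P$.
\end{itemize}
Here (R1) follows from Artin--Schreier theory, and (R3) from \cite[Ch.~IV, Prop.~9]{SerreLF}. For (R2), the upper breaks $u_1,\dots,u_a$ of $\langle s\rangle$ satisfy $u_1=h(s)$ and $u_{i+1}\ge pu_i$ by Artin--Schreier--Witt theory \cite{Schmid}. The last two lower breaks differ by $p^{a-1}(u_a-u_{a-1})$, which gives the inequality.

\begin{lemma}\label{lem:order-p}
Suppose that $P$ is cyclic or generalised quaternion. Then $|P|=p$, and the common value $h$ of $h(s)$ on $P^\#$ satisfies $2\le h<p$ and $m\mid(p-1)h$.
\end{lemma}

\begin{proof}
Suppose that $P$ is cyclic of order $p^a$. Then $m\mid(p-1)h_0$ by (R3). If $a\ge2$, then (R2) shows that each of the $p-1$ elements of order $p$ has $h(s)\ge(p^{a-1}+1)h_0$, and so $h(s)^2-1\ge p^ah_0$. This contradicts \eqref{eq:wild-bound}. If $a=1$, then \eqref{eq:wild-bound} gives $h^2-1<ph$, so $h<p$ by (R1). We saw in Notation~\ref{not:wild} that $h\ge2$.

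Suppose that $P$ is generalised quaternion of order $2^a$, with involution $z$. Then $|\overline P|\le4$, so $m\mid3h_0$. Applying (R2) to an element of order $2^{a-1}$ gives $h(z)\ge(2^{2a-5}+1)h_0$. For $a\ge4$, it follows that $h(z)^2-1>3\cdot2^ah_0$, contrary to \eqref{eq:wild-bound}.

For $a=3$, inequality \eqref{eq:wild-bound} gives $15h_0^2-7<24h_0$, so $h_0=1$. It then gives $8\le h(z)^2-1<8m\le24$. Hence $m=3$, and $h(z)=3$ by (R1). By (R3), we have $|\overline P|=4$, so the six elements of order four have $h(s)=1$. Thus $w=9$ and $2g=16g(Y)+2$, which forces $g(Y)>0$. By Lemma~\ref{lem:hurwitz}(ii) and (iii), we obtain $0<8-24/e<1$. No integer $e$ satisfies this.
\end{proof}

\begin{lemma}\label{lem:rational-quotient}
If $|P|=p$, then $g(Y)=0$.
\end{lemma}

\begin{proof}
Suppose that $g(Y)>0$. By Lemma~\ref{lem:order-p}, the prime $p$ is odd and $w=(p-1)h=tm$ for a positive integer $t$. Lemma~\ref{lem:hurwitz} gives $0<w-1-pw/(te)<1$, or equivalently
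\begin{equation}\label{eq:window}
\frac{p}{w-1}<te-p<\frac{2p}{w-2}.
\end{equation}
If $h\ge3$, then $p\ge5$ and $w-2\ge3p-5\ge2p$, so this interval contains no integer. Hence $h=2$, and
\begin{equation*}
tm=2(p-1),\qquad2g=2p\,g(Y)+p-1.
\end{equation*}

Suppose that $p=3$. Then \eqref{eq:window} gives $te=5$, so $t=1$, $e=5$ and $m=4$. By \eqref{eq:beta}, the first two terms of \eqref{eq:identity} are $g/10$ and $1/2$. Thus $g\le5$ and $g(Y)=1$. Now $\delta(Y,M)=1/2-2g(Y/M)$ is non-negative and so equals $1/2$. This contradicts \eqref{eq:identity}.

We may therefore assume that $p\ge5$. Then \eqref{eq:window} gives $te=p+1$, so $t\mid4$, and \eqref{eq:beta} becomes
\begin{equation}\label{eq:N}
(p-3)N=(p+1)(2g-2).
\end{equation}
The degree $2g$ of $\chi$ divides $|G|=pmN$ and is prime to $p$. By \eqref{eq:N}, it therefore divides $2m(p+1)=4(p^2-1)/t$. In other words, $v=4(p^2-1)/(2g)$ is a positive integer divisible by $t$. Since $2g\equiv-1\pmod p$, we have $v\equiv4\pmod p$.

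If $v\ge p+4$, then $2g<4p$, so $g(Y)=1$ and $2g=3p-1$. As $3p-1$ divides $4(p^2-1)$, it divides $32$. Thus $p=11$ and $v=15$, so $t=1$ and $m=20$. This is impossible, since an automorphism of a genus-one curve fixing a point has order at most six.

It follows that $v=4$, so $2g=p^2-1$ and $2g(Y)=p-1$. The first three terms of \eqref{eq:identity} are now
\begin{equation*}
\frac{t(p-3)}{2p},\qquad\frac{3t}{2p},\qquad\frac t2-2g(Y/M).
\end{equation*}
The first two have sum $t/2$, so $t\le2$. Since the third is non-negative, $g(Y/M)=0$. We conclude that $t=1$ and $\delta(C,K)=0$. By Lemma~\ref{lem:delta}, the group $K$ of order $p+1$ acts freely outside its two fixed points. Neither lies in $\Omega$, because $p+1$ does not divide $m=2(p-1)$. Hence $p+1$ divides $N$. By \eqref{eq:N}, the integer $p-3$ divides $p^2-3$, and so it divides $6$.

The only remaining possibility is $p=5$, with $g=12$, $g(Y)=2$, $m=8$ and $N=66$. Let $z$ be the involution of $M$. The representation of $M$ on $H^1(Y,\Qlb)$ is faithful, has dimension four and has rational character. Thus $z$ acts on it as $-1$ and has six fixed points on $Y$. By (R3), $z$ commutes with $P$. Since $|P|$ is odd, $z$ fixes every point of $C$ above these six points. It therefore has $1+5\cdot5=26$ fixed points on $C$, and $\chi(z)=-24=-2g$. Hence $z$ is central in $G$ and fixes all $66$ points of $\Omega$, a contradiction.
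\end{proof}

\begin{proposition}\label{prop:rank-one}
Suppose that $N>1$ and that $P$ is cyclic or generalised quaternion. Then $p$ is odd and $C$ is the curve $y^p-y=x^2$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:order-p} and~\ref{lem:rational-quotient}, the curve has an equation $y^p-y=f(x)$, where $f$ is a polynomial of degree $h$ with $2\le h<p$. Suppose that $h\ge3$. We use the following result of Stichtenoth \cite{Stichtenoth}; see also \cite[Thm.~12.11]{HKT}. If an automorphism of such a curve moves the point at infinity, then the curve is isomorphic to $y^p+y=x^h$ with $h\mid p+1$, and its automorphism group has a cyclic normal subgroup of order $h$ fixing that point. This contradicts Lemma~\ref{lem:central}. Thus $h=2$, and completing the square gives the stated equation.
\end{proof}

\subsection{Sylow subgroups of rank at least two}
A proper subgroup $H$ of a finite group $\Gamma$ is \emph{strongly $p$-embedded} if $p$ divides $|H|$ but does not divide $|H\cap sHs^{-1}|$ for any $s\in\Gamma\setminus H$. If $N>1$, then $I$ is strongly $p$-embedded in $G$ by Lemma~\ref{lem:prank}(iii). We use the following consequence of the classification of finite simple groups.

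\begin{theorem}[{\cite[Thm.~7.6.1]{GLS}; see also \cite[\S2]{PS}}]\label{thm:embedded}
Let $\Gamma$ be an almost simple group with socle $S$. Suppose that $\Gamma$ contains $(\Z/p\Z)^2$ and has a strongly $p$-embedded subgroup. Then one of the following holds.
\begin{itemize}
\item[\textup{(i)}] The index $[\Gamma:S]$ is prime to $p$ and, for a power $q$ of $p$, the group $S$ is $\PSL_2(q)$ with $q\ge p^2$, $\PSU_3(q)$ with $q>2$, $\Sz(q)$ with $q\ge8$, or $\Ree(q)$ with $q\ge27$.
\item[\textup{(ii)}] We have $p\ge5$ and $S=A_{2p}$.
\item[\textup{(iii)}] The pair $(p,S)$ is $(3,\PSL_3(4))$, $(3,M_{11})$, $(5,{}^2F_4(2)')$, $(5,McL)$, $(5,Fi_{22})$ or $(11,J_4)$.
\item[\textup{(iv)}] The pair $(p,\Gamma)$ is $(3,\Aut(\PSL_2(8)))$ or $(5,\Aut(\Sz(32)))$.
\end{itemize}
\end{theorem}

For the rest of this section, we assume that $N>1$ and that $P$ contains $(\Z/p\Z)^2$.

\begin{lemma}\label{lem:hyperelliptic}
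If $O_{p'}(G)\ne1$, then $p$ is odd and $C$ is the curve $y^q-y=x^2$, where $q=|P|$.
\end{lemma}

\begin{proof}
By coprime action \cite[Thm.~6.2.4]{Gorenstein}, the group $O=O_{p'}(G)$ is generated by the centralisers $C_O(s)$ with $s\in P^\#$. These all fix $\infty$. By Lemma~\ref{lem:central}, $O$ is generated by an involution $z$ acting as $-1$ on $V$. Hence $p$ is odd and $C/O\cong\PP^1$.

The group $G/O\subseteq\PGL_2(k)$ fixes no point and has non-cyclic Sylow $p$-subgroups. By Dickson's classification \cite[App.~A]{HKT}, it is conjugate to $\PSL_2(q)$ or $\PGL_2(q)$. Thus $N=q+1$, and in a suitable coordinate $\Omega$ maps onto $\PP^1(\F_q)$. Lemma~\ref{lem:hurwitz}(ii) gives $g(Y)=0$. Consequently, $z$ has two fixed points on $Y$, and at most $q+1$ on $C$. It fixes $\Omega$ pointwise, so $C$ is the double cover of $\PP^1$ branched exactly along $\PP^1(\F_q)$.
\end{proof}

\begin{lemma}\label{lem:lie-type}
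If $O_{p'}(G)=1$, then $G$ is one of
\begin{equation*}
\PSL_2(q),\quad\PGL_2(q),\quad\PSU_3(q),\quad\PGU_3(q),\quad\Sz(q),\quad\Ree(q),
\end{equation*}
with $q$ as in Theorem~\ref{thm:embedded}\textup{(i)}. In particular, $N=|P|+1$ and $m\ge3$.
\end{lemma}

\begin{proof}
The group $G$ has no non-trivial normal $p$-subgroup, since it would fix the unique fixed point of such a subgroup. Its socle $S$ is therefore a product of non-abelian simple groups of order divisible by $p$. If there were two factors, one would centralise a non-trivial subgroup of $P$ and so lie in the solvable group $I$. Thus $G$ is almost simple, and Theorem~\ref{thm:embedded} applies.

In case (ii), the centraliser of a $p$-cycle is not solvable, which is again impossible. In case (iii), we have $P\subseteq S$, and $N_S(P)/P$ is respectively
\begin{equation*}
Q_8,\quad SD_{16},\quad4A_4,\quad3{:}8,\quad4S_4,\quad5\times2S_4,
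\end{equation*}
in the notation of \cite{Atlas}. None of these groups is cyclic, whereas $I/P$ is. In case (iv), the group $I$ has order $54$ or $500$, and $P$ has an element of order $p^2$. By (R2), the left side of \eqref{eq:wild-bound} is at least $2(7^2-1)=96$ or $4(21^2-1)=1760$, respectively. This is a contradiction.

We are therefore in case (i). An automorphism of $S$ that normalises $P$ and is not inner-diagonal acts on the torus $N_S(P)/P$ through a non-trivial field automorphism. This torus has index at most two in $\F_q^\times$, or, for $\PSU_3(q)$ with $q>2$, index at most three in $\F_{q^2}^\times$. It lies in no proper subfield, so this action is non-trivial. Since $G=SI$ and $I/P$ is abelian, $G$ consists of inner-diagonal automorphisms. This gives the stated list.
\end{proof}

The term $\delta(C,K)$ in \eqref{eq:identity} now singles out the unitary groups.

\begin{proposition}\label{prop:rank-two}
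Either $p$ is odd and $C$ is a curve $y^q-y=x^2$, or $I$ acts irreducibly on $V$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hyperelliptic}, we may assume that $G$ is one of the groups in Lemma~\ref{lem:lie-type}. Since $N=|P|+1$, Lemma~\ref{lem:hurwitz}(ii) gives $g(Y)=0$. Eliminating $w$ from parts (i) and (iii) of that lemma, we obtain
\begin{equation}\label{eq:genus}
2g-2=(|P|+1)\Bigl(\frac me-1\Bigr).
\end{equation}
Thus $e<m$. If $e=1$, then the inequality $4g(g-1)<|G|=|P|(|P|+1)m$ gives $(m-1)^2<m$, contrary to $m\ge3$. Hence $2\le e<m$.

The set $\Omega$ consists of two $P$-orbits. Their images in $Y\cong\PP^1$ are fixed by $M$, and so are the only fixed points of any element of $M^\#$. Every fixed point of an element of $I^\#$ therefore lies in $\Omega$. Since $K$ is the stabiliser of a point $z\notin\Omega$, it acts freely on $\Omega$.

Put $\nu=[N_G(K):K]$. The group $K$ fixes the $\nu$ points in the $N_G(K)$-orbit of $z$. By \eqref{eq:delta} and Proposition~\ref{prop:identity}, we have $1>\delta(C,K)\ge(1-1/e)(\nu-2)$. It follows that
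\begin{equation}\label{eq:nu}
\nu\le3.
\end{equation}
The cyclic group $K$ has order prime to $p$, so it lies in a maximal torus $T$ of $G$. This torus fixes no point of $\Omega$. We go through the possibilities, using the standard descriptions of these tori and their normalisers; see \cite[App.~A]{HKT}.

\smallskip\noindent\emph{Linear groups.}
Put $\mu=[\PGL_2(q):G]$. Then $T$ is cyclic of order $(q+1)/\mu$ and has index two in a dihedral subgroup. By \eqref{eq:nu}, we have $K=T$. This contradicts $e<m=(q-1)/\mu$.

\smallskip\noindent\emph{Suzuki groups.}
Here $T$ is cyclic of order $q\pm\sqrt{2q}+1$ and has index four in its normaliser. Thus $\nu\ge4$, contrary to \eqref{eq:nu}.

\smallskip\noindent\emph{Ree groups.}
Here $T$ has order $q+1$ or $q\pm\sqrt{3q}+1$ and has index six in its normaliser. Its odd part is cyclic. Every involution of $G$ fixes a point of $\Omega$, so $K$ has odd order and is characteristic in $T$. Thus $\nu\ge6$, contrary to \eqref{eq:nu}.

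\smallskip\noindent\emph{Unitary groups.}
Put $\mu=[\PGU_3(q):G]$, so that $\mu\mid\gcd(3,q+1)$ and $m=(q^2-1)/\mu$. The set $\Omega$ is identified with the set of isotropic lines in $\F_{q^2}^3$. Either $T$ is diagonal in an orthonormal basis and has order $(q+1)^2/\mu$, or $T$ is cyclic of order $(q^2-q+1)/\mu$ and has index three in its normaliser.

Suppose that $T$ is diagonal. Then $e\mid q+1$, and every element of $K^\#$ has three distinct eigenvalues, since a two-dimensional eigenspace contains an isotropic line. In particular, $e$ is odd. As $q>2$, the inequality $(q+1)^2/(\mu e)\le\nu\le3$ leaves only $q=8$, $\mu=3$ and $e=9$. The subgroup of order three in $K$ is then generated by $\operatorname{diag}(1,\omega,\omega^2)$, where $\omega$ is a primitive cube root of unity. It is normalised by the monomial subgroup of $G$, which has order $162$, and so it fixes at least $162/9=18$ points. The other six elements of $K^\#$ each fix at least three points. Hence $\delta(C,K)\ge(2\cdot16+6)/9>1$, a contradiction.

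Thus $T$ is of the second type, and \eqref{eq:nu} gives $K=T$. By \eqref{eq:genus},
\begin{equation*}
2g-2=(q^3+1)\Bigl(\frac{q^2-1}{q^2-q+1}-1\Bigr)=(q+1)(q-2),
\end{equation*}
so $\dim V=q(q-1)$.

The group $P$ has order $q^3$ and centre $\F_q$. Its non-linear irreducible representations have dimension $q$, and there is one for each non-trivial character of the centre. The group $M$ acts on the centre through the norm $\F_{q^2}^\times\to\F_q^\times$. Since $\mu$ is prime to $q-1$, it permutes these $q-1$ representations transitively. As $P$ is non-abelian and acts faithfully, one of them occurs in $V$. Hence $V|_I$ has an irreducible constituent of dimension at least $q(q-1)=\dim V$.
\end{proof}

\section{Torsion points and Mordell--Weil lattices}\label{sec:applications}

We finish by deducing the two corollaries of the introduction. Let $k$ have characteristic $p>0$.

\begin{corollary}\label{cor:torsion}
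There is a curve over $k$ of genus $g\ge2$ whose automorphism group acts irreducibly on $H^1$ if and only if $2g=q^n(q-1)$ for a power $q$ of $p$ and an integer $n\ge0$. For every such curve and every prime $\ell\ne p$, the representation $J[\ell]$ of the automorphism group is absolutely irreducible.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main} and the genus formula in Proposition~\ref{prop:construction}. Note that $q^n(q-1)$ is odd if $p=2$ and $n=0$.

For the second, take $Q$ and $\tau$ as in Proposition~\ref{prop:construction}. Since $\ell\nmid|Q|$, reduction modulo $\ell$ gives a bijection between the irreducible representations of $Q$ over $\Qlb$ and over $\overline{\F}_\ell$. The restriction of $J[\ell]\otimes\overline{\F}_\ell$ to $Q$ is therefore a sum of pairwise non-isomorphic irreducible representations permuted transitively by $\tau$. It is thus irreducible under $\langle Q,\tau\rangle$.
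\end{proof}

\begin{corollary}\label{cor:lattices}
Suppose that $J$ is isogenous to $E^g$ for a supersingular elliptic curve $E$. Then $\Aut(C)$ acts irreducibly on $\Hom(J,E)\otimes\R$ if and only if $C$ has an equation \eqref{eq:family} satisfying \textup{(a)} or \textup{(b)}.
\end{corollary}

\begin{proof}
The lattice $\Hom(J,E)$ has rank $4g$, so the natural injection
\begin{equation*}
\Hom(J,E)\otimes\Qlb\to\Hom\bigl(H^1(E,\Qlb),V\bigr)
\end{equation*}
is an isomorphism. The character of $\Hom(J,E)\otimes\R$ is therefore $2\chi$. The complexification of an irreducible real representation has at most two irreducible constituents, counted with multiplicity. Hence $\chi$ is irreducible if $\Hom(J,E)\otimes\R$ is irreducible.

Conversely, if $\chi$ is irreducible, then the cup product shows that it is symplectic. Thus $2\chi$ is the character of an irreducible real representation. The result now follows from Theorem~\ref{thm:main}.
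\end{proof}

\end{document}
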